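\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Hs}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\title{Type $\mathrm I$ C$^*$-algebras without groupoid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct separable type $\mathrm I$ C$^*$-algebras that are not stably isomorphic to the reduced C$^*$-algebra of any twisted Hausdorff \'etale groupoid. They can be chosen to be inductive limits of AH algebras with C$^*$-diagonals. The construction also shows that having a Cartan subalgebra is not a Borel property, and that the classes of AH and ASH algebras are complete analytic.
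\end{abstract}

\section{Introduction}

This paper addresses the existence of groupoid models for C$^*$-algebras. By a \emph{groupoid C$^*$-algebra} we always mean the reduced C$^*$-algebra of a twisted, locally compact, Hausdorff, \'etale groupoid. By Renault's theorem \cite{Re}, every separable C$^*$-algebra with a Cartan subalgebra is of this form. The basic existence problem asks whether every separable C$^*$-algebra, or at least every nuclear one satisfying the UCT, is stably isomorphic to a groupoid C$^*$-algebra. We show that this fails already for extensions of a commutative algebra by the compact operators. We also show that no Borel criterion decides which algebras have such a model.

Positive results cover a wide range. Up to stable isomorphism, models exist for separable continuous trace algebras \cite{RT} and for separable Fell algebras \cite{aHKS}. Barlak and Li \cite{BL} proved that a separable nuclear algebra with a Cartan subalgebra satisfies the UCT, and Li \cite{Li} proved that every classifiable simple algebra has a Cartan subalgebra. In the other direction, Buss and Sims \cite{BS} used opposite algebras to rule out untwisted models, leaving the twisted case open. Li and Renault \cite{LR} found homogeneous algebras without Cartan subalgebras, but these acquire one on stabilisation. Buss, Garcia and Pacheco \cite{BGP} showed that the nonseparable algebra $\B(\Hs)$ is not a groupoid C$^*$-algebra. We know of no earlier separable nuclear example that withstands twists, isotropy and stabilisation together.

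The descriptive complexity of classes of C$^*$-algebras was first studied by Kechris \cite{Ke2}; see also \cite{FTT}. The AF algebras form a Borel class because they have a local characterisation \cite[Section 5.17]{FHL}. Dadarlat and Eilers \cite{DE} showed that approximate homogeneity is not a local property, but this does not determine whether it is Borel. We determine the exact complexity of both the approximately homogeneous (AH) and the approximately subhomogeneous (ASH) algebras.

All of these results come from two statements.
\begin{enumerate}[(1)]
\item A separable type $\mathrm I$ groupoid C$^*$-algebra whose spectrum contains no arc is ASH (Theorem \ref{thm:groupoid}).
\item A unital essential extension of $C(X)$ by the compact operators is ASH only if it splits. This persists when the approximating subalgebras are merely nearly contained in one another (Theorem \ref{thm:split}).
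\end{enumerate}

Our treatment of near inclusions in (2) is adapted from the proof by Christensen, Sinclair, Smith and White \cite{CSSW} that type $\mathrm I$ passes across near inclusions. They move to weak closures, where a near inclusion can be rotated to an exact one. There they use abelian projections, comparison theory and decomposition into irreducible representations to recover information about the C$^*$-algebra. For (2), we decompose the weak closure of a subhomogeneous algebra to obtain an integer index, and show that rotation preserves it. For (1), where no rotation is needed, we compare an abelian projection with a projection of full central support in the weak closure of a regular representation, and this forces the orbits to be discrete. Together, (1) and (2) identify exactly which extensions over a space without arcs have a groupoid model (Corollary \ref{cor:equiv}). The first example follows in Corollary \ref{cor:example}, and the stably finite examples and the complexity results in Theorem \ref{thm:trees} and Corollary \ref{cor:borel}.

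\section{Near inclusions and extensions}

Here we fix terminology and state the results on perturbations and extensions that will be used. Throughout, $\Hs$ is a separable infinite dimensional Hilbert space and $\K$ is the algebra of compact operators on it.

\begin{definition}
For C$^*$-algebras $B,C\subseteq\B(\Hs)$, the notation $B\subseteq_\gamma C$ means that each $b\in B$ lies within $\gamma\|b\|$ of an element of $C$.
\end{definition}

Christensen's theorem \cite[Theorem 4.3]{Ch} concerns von Neumann algebras $M,N$ containing $I$, with $M$ injective. If $M\subseteq_{\gamma'}N$ and $\gamma'<\gamma<1/100$, it provides a unitary $u$ with $uMu^*\subseteq N$ and $\|u-I\|\le150\gamma$. As in \cite[Section 3]{CSSW}, a near inclusion passes to weak closures by Kaplansky's density theorem and weak compactness of balls. Taking $\gamma=1/399$ gives the following.

\begin{lem}\label{lem:rotate}
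Let $B\subseteq_{1/400}C$ be {\rm C}$^*$-algebras containing $I$, with $B''$ injective. Then there is a unitary $u$ such that $uB''u^*\subseteq C''$ and $\|u-I\|<2/5$.
\end{lem}

An algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension. It is \emph{ASH} if it is the closure of an increasing sequence of subhomogeneous subalgebras. It is \emph{AH} if these can be taken of the form $pM_n(C(Y))p$, with $Y$ compact and metrizable but not necessarily connected.

\begin{definition}
Let $X$ be a nonempty compact metrizable space. A \emph{BDF algebra over $X$} is a C$^*$-algebra $E$ with $\K+\mathbb CI\subseteq E\subseteq\B(\Hs)$ and $E/\K=C(X)$. It \emph{splits} if the quotient map has a unital $*$-homomorphic section. We write $e\in K_0(E)$ for the class of a rank one projection.
\end{definition}

Such an algebra is separable and type $\mathrm I$. A unital representation of $C(X)$ on $\Hs$ is \emph{ample} if it sends no nonzero function to a compact operator. We need three facts from extension theory.
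\begin{enumerate}[(E1)]
\item Any two ample representations of $C(X)$ are unitarily equivalent modulo $\K$ \cite{BDF2}.
\item A BDF algebra $E$ splits if and only if there is a homomorphism $\rho\colon K_0(E)\to\Z$ with $\rho(e)=1$. Indeed, such a $\rho$ exists precisely when the index map $K^1(X)\to\Z$ vanishes and $0\to\Z\to K_0(E)\to K^0(X)\to0$ splits. The assertion is then Brown's universal coefficient theorem \cite{Br}.
\item Let $\sigma$ be ample, and let $\phi\colon K^0(X)\to\Z$ be a homomorphism with $\phi([1])=0$. Then there is a unitary $w$, commuting with $\sigma(C(X))$ modulo $\K$, such that $(\Ad w\circ\sigma)_*=\sigma_*+\phi(\cdot)e$ as maps into $K_0(\K+\sigma(C(X)))$. This combines the description of reduced $K$-homology by unitaries in the dual algebra with the surjectivity of the index pairing \cite[Chapters 5 and 7]{HR}.
\end{enumerate}

\begin{lem}\label{lem:model}
A split BDF algebra is AH and has a {\rm C}$^*$-diagonal.
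\end{lem}

\begin{proof}
Choose a dense sequence $(x_n)$ in $X$ in which every term recurs infinitely often. By (E1) we may assume that $E=\K+\sigma(C(X))$ on $\ell^2(\N)$, where $\sigma(f)=\operatorname{diag}(f(x_n))$. Let $p_n$ be the projection onto the first $n$ coordinates. The subalgebras $p_n\K p_n+(I-p_n)\sigma(C(X))\cong M_n\oplus C(X)$ increase and have dense union, so $E$ is AH.

The algebra $c_0+\sigma(C(X))$ has spectrum $\Omega=\N\cup X$. Adjoin to $\Omega$ the discrete set of arrows $(i,j)$, for $i\ne j$ in $\N$. This gives a principal Hausdorff \'etale groupoid with C$^*$-algebra $E$, so $C(\Omega)$ is a C$^*$-diagonal.
\end{proof}

\section{Subhomogeneous C$^*$-algebras}

The aim of this section is to prove the converse of the first assertion of Lemma \ref{lem:model}, in a form that tolerates near inclusions. The tool is a version of essential codimension.

Let $M\subseteq\B(\Hs)$ be a finite von Neumann algebra containing $I$. Call a pair of projections $p,q\in M_m(M)$ \emph{admissible} if some $t\in qM_m(M)p$ is a Fredholm operator from $p\Hs^m$ to $q\Hs^m$.

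\begin{lem}\label{lem:index}
For an admissible pair, the index of $t$ does not depend on the choice of $t$.
\end{lem}

\begin{proof}
Let $t'$ be another choice. The kernel and cokernel projections of $t'^*t$ are equivalent in the finite algebra $pM_m(M)p$, so they have the same rank. Hence $t'^*t$ has index zero on $p\Hs^m$.
\end{proof}

Denote this integer by $\ind_M(p,q)$. It is additive under direct sums, and it changes sign when $p$ and $q$ are interchanged. It is unaffected by replacing $p$ and $q$ by equivalent projections in $M_m(M)$, or by conjugating $M$, $p$ and $q$ by one unitary. By Lemma \ref{lem:index}, it is also unaffected by enlarging $M$ to another finite von Neumann algebra.

Now fix a BDF algebra $E$ over $X$. Projections $p,q\in M_m(E)$ will be called \emph{balanced} if their images in $M_m(C(X))$ have equal rank at every point.

\begin{lem}\label{lem:admissible}
Let $B\subseteq E$ be subhomogeneous and contain $I$. Then $B''$ is finite and injective, and every balanced pair in $M_m(B)$ is admissible for $B''$.
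\end{lem}

\begin{proof}
The ideal $J=B\cap\K$ is a $c_0$-direct sum of matrix algebras $J_i\cong M_{n_i}$, with the $n_i$ bounded. The unit $z_i$ of $J_i$ has finite rank and is central in $B$. Put $z_\infty=I-\sum_iz_i$. Since $B/J\subseteq C(X)$, the algebra $B''z_\infty$ is abelian. Thus $B''=\prod_iJ_i\oplus B''z_\infty$ is finite and injective.

Let $\pi_i\colon B\to M_{n_i}$ be the irreducible representation given by $b\mapsto bz_i$. We claim that, for a balanced pair $p,q$, the ranks of $\pi_i(p)$ and $\pi_i(q)$ differ for only finitely many $i$. Otherwise we can pass to a subsequence of such indices along which $n_i$ is constant and $\pi_i$ converges pointwise to a representation $\pi$. Since $\|bz_i\|\to0$ for $b\in J$, the limit $\pi$ annihilates $J$. It is therefore a sum of evaluations at points of $X$, and so $\pi(p)$ and $\pi(q)$ have equal rank. The same then holds for $\pi_i$ far along the subsequence, a contradiction.

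Let $z$ be the sum of the finitely many exceptional $z_i$. For every other $i$, the projections $pz_i$ and $qz_i$ are equivalent in $M_m(J_i)$. The element $\sum_j(p_{jj}-q_{jj})$ lies in $J$ because the pair is balanced. Hence $pz_\infty$ and $qz_\infty$ have the same centre-valued trace in $M_m(B''z_\infty)$, and they too are equivalent. So $M_m(B'')$ contains a partial isometry from $p(I-z)$ onto $q(I-z)$. As $z$ has finite rank, this is a Fredholm operator from $p\Hs^m$ to $q\Hs^m$.
\end{proof}

The index survives passage across a near inclusion.

\begin{lem}\label{lem:near}
Let $B,C\subseteq E$ be subhomogeneous algebras containing $I$, with $B\subseteq_{1/400}C$. Let $p,q\in M_m(B)$ be balanced, and let $p',q'\in M_m(C)$ be projections within $1/5$ of $p,q$ respectively. Then $\ind_{B''}(p,q)=\ind_{C''}(p',q')$.
\end{lem}

\begin{proof}
Take $u$ from Lemma \ref{lem:rotate} and let it act diagonally on $\Hs^m$. Since $uB''u^*\subseteq C''$, we have $\ind_{B''}(p,q)=\ind_{C''}(upu^*,uqu^*)$. Also $\|upu^*-p'\|<4/5+1/5=1$, so $upu^*$ and $p'$ are equivalent in $M_m(C'')$. The same applies to $uqu^*$ and $q'$.
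\end{proof}

\begin{thm}\label{thm:split}
The following are equivalent for a BDF algebra $E$.
\begin{enumerate}[\rm (i)]
\item $E$ splits.
\item $E$ is AH.
\item $E$ is ASH.
\item There are subhomogeneous subalgebras $B_k\subseteq E$ such that $d(a,B_k)\to0$ for all $a\in E$, and $B_j\subseteq_{1/400}B_k$ whenever $j<k$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Lemma \ref{lem:model}, only (iv)$\Rightarrow$(i) needs proof. For large $k$ the algebra $B_k$ contains an invertible element of $E$, so we may assume that every $B_k$ contains $I$.

Given a balanced pair $p,q\in M_m(E)$, choose projections $p_k,q_k\in M_m(B_k)$ converging to $p,q$. These are eventually balanced. By Lemma \ref{lem:near}, the integers $\ind_{B_k''}(p_k,q_k)$ are eventually constant, with a value $\rho(p,q)$ that does not depend on the choices. The function $\rho$ is additive under direct sums and antisymmetric. If $p$ and $q$ are equivalent in $M_m(E)$, then $p_k$ and $q_k$ are eventually equivalent in $M_m(B_k)$, so $\rho(p,q)=0$.

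It follows that $[p]-[q]\mapsto\rho(p,q)$ is a well defined homomorphism on the kernel $R$ of the rank map $K_0(E)\to C(X,\Z)$. If $p\in E$ has rank one, then so does $p_k$ for large $k$, and hence $\rho(e)=\rho(p,0)=1$. The group $C(X,\Z)$ is free abelian, so $R$ is a direct summand of $K_0(E)$. Thus $\rho$ extends to $K_0(E)$, and $E$ splits by (E2).
\end{proof}

\section{Type $\mathrm I$ groupoid C$^*$-algebras}

We turn to statement (1) of the introduction. A topological space is \emph{arc-free} if no subspace is homeomorphic to $[0,1]$. For a Hausdorff space, this is equivalent to every path being constant.

Let $G$ be a locally compact Hausdorff \'etale groupoid with unit space $G^0$, source map $s$ and range map $r$. We describe a twist by its Fell line bundle $L$, following \cite{Re}. For $x\in G^0$, put $G_x=s^{-1}(x)$. The convolution algebra $C_c(G,L)$ has a regular representation $\lambda_x$ on $\bigoplus_{g\in G_x}L_g$, and $A=C^*_r(G,L)$ is its completion in the norm $\sup_x\|\lambda_x(\cdot)\|$. Restriction to the units defines a conditional expectation $\Phi\colon A\to C_0(G^0)$, and
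\begin{equation}\label{eq:diag}
\langle\lambda_x(a)\xi,\xi\rangle=\Phi(a)(r(g))
\end{equation}
for $a\in A$, $g\in G_x$ and every unit vector $\xi\in L_g$.

We assume that $A$ is separable. Then $G$ is $\sigma$-compact, since it is covered by the supports of a dense sequence from $C_c(G,L)$. For untwisted groupoids, the orbits and isotropy groups in the type $\mathrm I$ case were analysed by Clark \cite{Cl}. The following argument allows a twist.

\begin{lem}\label{lem:orbit}
Suppose that $A$ is type $\mathrm I$, and let $x\in G^0$ have isotropy group $\Gamma$. Then the orbit $O=r(G_x)$ is discrete in its relative topology, and some corner of $\lambda_x(A)$ is a reduced twisted group algebra $C^*_r(\Gamma,\omega)$.
\end{lem}

\begin{proof}
Put $M=\lambda_x(A)''$. For $y\in O$, let $\chi_y$ be the projection onto the sum of the fibres $L_g$ with $r(g)=y$. A function $f\in C_0(G^0)$ acts as multiplication by $f\circ r$, so $\chi_y\in M$. Choose $g\in G_x$ with $r(g)=y$, and a section $a$ supported in a bisection with $|a(g)|=1$. Then $w_y=\lambda_x(a)\chi_x$ is a partial isometry in $M$ from $\chi_x$ onto $\chi_y$. As $\sum_y\chi_y=I$, the projection $\chi_x$ has central support $I$.

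The compression $\chi_x\lambda_x(C_c(G,L))\chi_x$ is the twisted group ring of $\Gamma$ in its regular representation. Consequently a unit vector $\delta\in L_x$ is a trace vector for $\chi_xM\chi_x$.

The type $\mathrm I$ algebra $\lambda_x(A)$ contains a nonzero abelian element $\lambda_x(k)$, where $k\in A$ is a positive contraction. Its support projection $p$ is abelian in $M$. An abelian projection is subequivalent to any projection of full central support \cite[Section 6.4]{KR}, so $p=vv^*$ for some $v\in M$ with $v^*v\le\chi_x$. Now $v^*w_y\in\chi_xM\chi_x$, and so \eqref{eq:diag} and the trace property give
\begin{equation}
\sum_{y\in O}\Phi(k)(y)\le\sum_{y\in O}\|v^*w_y\delta\|^2=\sum_{y\in O}\|w_y^*v\delta\|^2=\|v\delta\|^2\le1.
\end{equation}
Since $\lambda_x(k)\ne0$, equation \eqref{eq:diag} shows that $\Phi(k)(y)>0$ for some $y\in O$. By continuity of $\Phi(k)$, a neighbourhood of $y$ meets $O$ in a finite set. Thus $y$ is isolated in $O$, and translation by bisections shows that every point of $O$ is isolated.

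We can therefore choose $f\in C_c(G^0)$ with $\lambda_x(f)=\chi_x$. Then $\chi_x\lambda_x(A)\chi_x$ is the required corner.
\end{proof}

The hypothesis on arcs enters through the next lemma.

\begin{lem}\label{lem:path}
Let $C$ be a {\rm C}$^*$-algebra with arc-free spectrum, and let $\pi_t\colon C\to M_m$, $t\in[0,1]$, be a pointwise continuous path of representations. Then $\ker\pi_t$ is constant on some nondegenerate interval.
\end{lem}

\begin{proof}
Choose $t_0$ maximising $\dim\pi_t(C)$, and put $F=\pi_{t_0}(C)$. Consider the algebra of continuous functions $b\colon[0,1]\to M_m$ with $b(t)\in\pi_t(C)$ for all $t$. Its fibre at $t_0$ is $F$. Finite dimensional algebras are semiprojective, so on an interval around $t_0$ there is a continuous family of $*$-homomorphisms $\iota_t\colon F\to\pi_t(C)$ with $\iota_{t_0}=\mathrm{id}$. On a smaller interval these are injective, and hence bijective by the choice of $t_0$.

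Composing $\iota_t^{-1}\pi_t$ with the projections onto the simple summands of $F$ gives finitely many continuous paths of irreducible representations, each of constant dimension. The classes of irreducible representations of a given finite dimension form a Hausdorff subspace of the spectrum \cite[3.6.4]{Dix}. Each of these paths is therefore constant in the spectrum, and so $\ker\pi_t$ is constant.
\end{proof}

\begin{lem}\label{lem:isotropy}
If $A$ is type $\mathrm I$ and has arc-free spectrum, then every isotropy group $\Gamma$ of $G$ is locally finite.
\end{lem}

\begin{proof}
By Lemma \ref{lem:orbit}, the algebra $C=C^*_r(\Gamma,\omega)$ is type $\mathrm I$, and its spectrum is homeomorphic to a subspace of that of $A$. Write $u_h$, $h\in\Gamma$, for its canonical unitaries. A simple quotient of $C$ is a matrix algebra, so there is a unital representation $\tau\colon C\to M_n$.

By Fell's absorption principle, $h\mapsto u_h\otimes\overline{\tau(u_h)}$ is a multiple of the untwisted regular representation. Hence $C^*_r(\Gamma)$ embeds in $C\otimes M_n$ and is type $\mathrm I$. In particular it is nuclear, so $\Gamma$ is amenable. Thoma's theorem \cite{Th} now provides an abelian subgroup $\Lambda$ of finite index. It suffices to show that $\Lambda$ is a torsion group.

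Suppose that $g\in\Lambda$ has infinite order, and choose a homomorphism $\phi\colon\Lambda\to\mathbb R$ with $\phi(g)=1$. By amenability, the formula
\[
\pi_t(u_h)=\big(\mathrm{Ind}_\Lambda^\Gamma e^{it\phi}\big)(h)\otimes\tau(u_h),\qquad h\in\Gamma,
\]
defines representations of $C$. After fixing coset representatives, they act on one finite dimensional space and depend continuously on $t$. If $\mu$ is an eigenvalue of $\tau(u_g)$, then $e^{it}\mu$ is an eigenvalue of $\pi_t(u_g)$. However, Lemma \ref{lem:path} shows that the spectrum of $\pi_t(u_g)$ is a fixed finite set for all $t$ in some interval. This is a contradiction.
\end{proof}

These two pointwise conclusions combine to give a uniform one. In the terminology of \cite{GWY}, it says that $G$ has dynamic asymptotic dimension zero.

\begin{lem}\label{lem:bounded}
Suppose that all orbits of $G$ are relatively discrete and all isotropy groups are locally finite. If $W$ is the subgroupoid generated by a compact set $S\subseteq G$, then $\sup_x|W\cap G_x|<\infty$.
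\end{lem}

\begin{proof}
Enlarge $S$ so that it is symmetric and contains $S^0:=s(S)$. For $x\in S^0$ and $n\ge0$, put $b_n(x)=|S^n\cap G_x|$. This is finite, since $S^n$ is compact. Cover $S^n\cap G_x$ by $b_n(x)$ open bisections. The remaining part of $S^n$ is compact and its source omits $x$, so $b_n(y)\le b_n(x)$ for all $y$ near $x$.

The sequence $b_n(y)$ starts at $1$, and it increases strictly until it becomes constant. So $b_N(y)\le N$ implies $|W\cap G_y|\le N$. Consequently, if $|W\cap G_x|=N$, then $|W\cap G_y|\le N$ for all $y$ near $x$. By compactness of $S^0$, it remains to prove that the closed set
\[
Z=\{x\in S^0:W\cap G_x\text{ is infinite}\}
\]
is empty.

Suppose not. Since $Z$ is compact and $W$-invariant, it contains a minimal nonempty closed $W$-invariant set $Z_0$. Take $x\in Z_0$, and let $O$ be its $G$-orbit. As $G$ is \'etale, $\overline O$ is $G$-invariant, so minimality gives $Z_0\subseteq\overline O$. The discrete set $O$ is open in $\overline O$. Hence $Z_0\setminus O$ is a proper closed $W$-invariant subset of $Z_0$, and must be empty. Thus $Z_0$ is compact and discrete, and so finite.

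Now $W\cap G_x$ lies in the groupoid generated by the finite set $S\cap s^{-1}(Z_0)$. That groupoid has finitely many units and finitely generated, hence finite, isotropy groups. It is therefore finite, contradicting $x\in Z$.
\end{proof}

\begin{thm}\label{thm:groupoid}
A separable type $\mathrm I$ groupoid {\rm C}$^*$-algebra with arc-free spectrum is ASH.
\end{thm}

\begin{proof}
Write the algebra as $A=C^*_r(G,L)$. Choose an increasing sequence of relatively compact open sets covering $G$, and let $W_k$ be the open subgroupoids that they generate. By Lemmas \ref{lem:orbit}, \ref{lem:isotropy} and \ref{lem:bounded}, the source fibres of $W_k$ have at most $N_k$ elements, for some $N_k<\infty$.

Let $B_k$ be the closure of $C_c(W_k,L)$ in $A$. These algebras increase and have dense union. The nondegenerate part of $\lambda_x|_{B_k}$ is a direct sum of representations on the spaces $\bigoplus_{h\in W_kg}L_h$, with $g\in G_x$, and each of these has dimension at most $N_k$. So $B_k$ has a separating family of representations of bounded dimension, and is subhomogeneous.
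\end{proof}

\begin{cor}\label{cor:equiv}
For a BDF algebra $E$ over an arc-free space $X$, the conditions of Theorem \ref{thm:split} are equivalent to each of the following.
\begin{enumerate}
\item[\rm (v)] $E$ has a {\rm C}$^*$-diagonal.
\item[\rm (vi)] $E$ has a Cartan subalgebra.
\item[\rm (vii)] $E$ is stably isomorphic to a groupoid {\rm C}$^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem:model} and \cite{Re} give (i)$\Rightarrow$(v)$\Rightarrow$(vi)$\Rightarrow$(vii). Suppose that $E\otimes\K\cong A\otimes\K$, where $A$ is a groupoid C$^*$-algebra. The spectrum of $E$ consists of the closed set $X$ and one dense point. An arc cannot contain the dense point, so this spectrum is arc-free. Thus $A$ is separable and type $\mathrm I$ with arc-free spectrum.

By Theorem \ref{thm:groupoid}, $A$ is the closure of an increasing sequence of subhomogeneous algebras $B_k$. Now $E\cong p(A\otimes\K)p$ for a projection $p$. After replacing $p$ by an equivalent projection, we may assume that $p\in M_k(B_k)$ for all large $k$. The corners $pM_k(B_k)p$ show that $E$ is ASH, which is (iii).
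\end{proof}

Bing's pseudo-circle \cite{Bi} is a plane continuum that separates the plane and contains no arc. By \cite{BDF1}, it is the essential spectrum of an essentially normal operator $T$ such that $T-z$ has index $1$ for $z$ in a bounded complementary component. The resulting BDF algebra does not split, and this settles the existence problem.

\begin{cor}\label{cor:example}
The separable type $\mathrm I$ algebra $C^*(T,I)+\K$ is not stably isomorphic to a groupoid {\rm C}$^*$-algebra.
\end{cor}

\section{Inductive limits and trees}

The algebra in Corollary \ref{cor:example} is excluded by a single Fredholm index. In this section we construct examples that are limits of split algebras, for which the index of Section 3 is needed. Nonsplit limits of split extensions are a familiar phenomenon; see \cite{Br}. We need them over arc-free spaces, and with control over their dependence on a parameter.

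A continuous surjection $X\to Y$ of compact metrizable spaces will be called \emph{acyclic} if, for every continuous map $Z\to Y$ from a compact metrizable space, the projection $Z\times_YX\to Z$ induces an isomorphism in $K$-theory. This property is preserved by composition and by pullback. By continuity of $K$-theory, it is also preserved by sequential inverse limits. The proof of the next lemma is a form of the classical condensation of singularities.

\begin{lem}\label{lem:arcfree}
Every compact metrizable space $Y$ is the image of an arc-free compact metrizable space under an acyclic map.
\end{lem}

\begin{proof}
For $f\in C(Y,\mathbb R)$, consider the compact space
\[
Y_f=\{(y,t)\in Y\times[-1,1]: f(y)=0\text{ or }t=\sin(1/f(y))\}.
\]
Replacing the condition $f(y)=0$ by $|f(y)|\le1/(n\pi)$ gives a decreasing sequence of compact sets with intersection $Y_f$. The $n$th set retracts, by a homotopy linear in $t$, onto the graph of the continuous function that equals $0$ where $|f|\le1/(n\pi)$ and $\sin(1/f)$ elsewhere. So $Y_f\to Y$ induces an isomorphism in $K$-theory. Every pullback of this map has the same form, so it is acyclic. Moreover, along a path in $Y_f$, the function $f$ vanishes either everywhere or nowhere, since $\sin(1/t)$ has no one-sided limit at $0$.

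Put $Y_0=Y$ and $Y_{k+1}=(Y_k)_{f_k}$. Choose the $f_k$ so that, for each $j$, they include a pullback of every member of a countable dense subset of $C(Y_j,\mathbb R)$. Then $X=\varprojlim Y_k\to Y$ is acyclic. A nonconstant path in $X$ would be nonconstant in some $Y_j$, so some $f_k$ would take both signs along it. This is impossible in $Y_{k+1}$.
\end{proof}

\begin{lem}\label{lem:realise}
Let $P_0\subseteq P_1\subseteq\cdots$ be finitely generated torsion-free abelian groups with union $P$. Let $0\ne e\in P_0$ be such that $P/\Z e$ is torsion-free. Then there are split BDF algebras $E_0\subseteq E_1\subseteq\cdots$, whose union has closure $E$, with the following properties.
\begin{enumerate}[\rm (i)]
\item $E$ is a BDF algebra over an arc-free space.
\item $E$ splits if and only if some homomorphism $P\to\Z$ sends $e$ to $1$.
\item The construction of $E_n$ uses only $e$ and $P_0,\dots,P_n$.
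\end{enumerate}
\end{lem}

\begin{proof}
Each $Q_n=P_n/\Z e$ is free, so we may choose homomorphisms $\rho_n\colon P_n\to\Z$ with $\rho_n(e)=1$. Let $Y_n$ be a wedge of $2$-spheres with $K^0(Y_n)=\Z[1]\oplus Q_n$, and choose maps $Y_{n+1}\to Y_n$ inducing the inclusions $Q_n\subseteq Q_{n+1}$. These maps are surjective, because a map that missed a point of one of the spheres would annihilate the corresponding generator.

Using Lemma \ref{lem:arcfree}, choose arc-free spaces $X_n$ and acyclic maps
\[
X_0\to Y_0,\qquad X_{n+1}\to X_n\times_{Y_n}Y_{n+1}.
\]
Inductively, each $X_n\to Y_n$ is acyclic. Thus $K^0(X_n)=\Z[1]\oplus Q_n$, and the surjections $h_n\colon X_{n+1}\to X_n$ induce the given inclusions.

We choose ample representations $\sigma_n$ of $C(X_n)$ recursively, and set $E_n=\K+\sigma_n(C(X_n))$. Given $\sigma_n$, take any ample representation $\sigma_{n+1}$ of $C(X_{n+1})$. By (E1), we may conjugate it so that $\sigma_{n+1}h_n^*$ and $\sigma_n$ agree modulo $\K$. Then $E_n\subseteq E_{n+1}$, and $(\sigma_{n+1}h_n^*)_*-\sigma_{n*}$ takes values in $\Z e\subseteq K_0(E_n)$ and vanishes on $[1]$. By (E3), a further conjugation arranges that
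\begin{equation}\label{eq:twist}
(\sigma_{n+1}h_n^*)_*(\bar\xi)-\sigma_{n*}(\bar\xi)=(\rho_n(\xi)-\rho_{n+1}(\xi))e,\qquad\xi\in P_n.
\end{equation}
Here $\bar\xi$ is the image of $\xi$ in $Q_n$, and the right side depends only on $\bar\xi$.

The map $\xi\mapsto\rho_n(\xi)e+\sigma_{n*}(\bar\xi)$ identifies $K_0(E_n)$ with $\Z[1]\oplus P_n$, and matches the two elements named $e$. By \eqref{eq:twist}, these identifications respect the inclusions. Hence $K_0(E)=\Z[1]\oplus P$, and (ii) follows from (E2). Finally, $E/\K=C(\varprojlim X_n)$, and every path in this inverse limit is constant. This proves (i), while (iii) is clear from the construction.
\end{proof}

A \emph{tree} is a nonempty subset of $\N^{<\N}$ that is closed under taking initial segments. The trees form a compact subset of $2^{\N^{<\N}}$, and those with an infinite branch form a complete analytic set \cite[Section 27]{Ke1}. We encode trees by divisibility conditions, in the spirit of Downey and Montalb\'an \cite{DM}.

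Let $V$ be the rational vector space with basis consisting of $e$ and elements $y_s$, $s\in\N^{<\N}$. Assign distinct odd primes $p_t$ to the nonempty sequences $t$, and write $t^-$ for $t$ with its last term deleted. For a tree $T$, let $T^\uparrow$ be the set of sequences that dominate coordinatewise a member of $T$ of the same length. Put $y^T_s=y_s$ if $s\in T^\uparrow$, and $y_s^T=0$ otherwise. Let $P_T\subseteq V$ be the group generated by
\begin{equation}\label{eq:gens}
e,\qquad \frac{y_\emptyset-e}{2},\qquad y^T_s,\qquad \frac{y^T_{t^-}-y^T_t}{p_t}\qquad(s,t\in\N^{<\N},\ t\ne\emptyset).
\end{equation}

\begin{lem}\label{lem:tree}
The group $P_T/\Z e$ is torsion-free. Some homomorphism $P_T\to\Z$ sends $e$ to $1$ if and only if $T$ has an infinite branch.
\end{lem}

\begin{proof}
Suppose that $ce\in P_T$ with $c\in\mathbb Q$. The coefficients of $e$ in \eqref{eq:gens} show that $2c\in\Z$. With respect to the basis $e$, $(y_\emptyset-e)/2$, $y_s$ $(s\ne\emptyset)$, all the generators have coefficients with odd denominators. Hence $c\in\Z$, which proves the first assertion.

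A homomorphism as in the statement amounts to a family of integers $a_s$, the images of the $y^T_s$, such that
\begin{equation}\label{eq:system}
a_\emptyset\text{ is odd},\qquad a_s=0\quad(s\notin T^\uparrow),\qquad a_{t^-}\equiv a_t \pmod{p_t}\quad(t\ne\emptyset).
\end{equation}
Suppose that \eqref{eq:system} has a solution. A nonzero $a_s$ has only finitely many prime factors, so $a_t\ne0$ for some $t$ with $t^-=s$. Starting from $\emptyset$, we obtain an infinite branch $g$ of $T^\uparrow$. The members of $T$ dominated by initial segments of $g$ form an infinite, finitely branching tree. So $T$ has an infinite branch by K\"onig's lemma.

Conversely, let $f$ be an infinite branch of $T$. Let $U\subseteq T^\uparrow$ be the tree of sequences that dominate the initial segment of $f$ of the same length. Each $s\in U$ has only finitely many immediate successors outside $U$. Put $a_s=0$ for $s\notin U$. For $s\in U$, choose $a_s$ by recursion on length, using the Chinese remainder theorem, so that $p_t$ divides $a_s$ for each such successor $t$, and so that $a_s\equiv a_{s^-}\pmod{p_s}$. When $s=\emptyset$, replace the last requirement by the requirement that $a_\emptyset$ be odd. These integers satisfy \eqref{eq:system}.
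\end{proof}

The complexity of extension problems for fixed torsion-free groups has been studied by Lupini \cite{Lu}. We use nothing from that work, and we note that the finite rank criterion for splitting announced in its abstract does not hold for these groups. If $T$ consists of all sequences of length at most one, then $\Z e$ is not a summand of $P_T$. Nevertheless, $e\mapsto1$, $y_\emptyset\mapsto p_{(0)}\cdots p_{(n)}$, $y_{(k)}\mapsto0$ is integer valued on the intersection of $P_T$ with the span of $e,y_\emptyset,y_{(0)},\dots,y_{(n)}$.

Following \cite{Ke2,FTT}, we parametrise separable C$^*$-algebras by generating sequences in $\B(\Hs)^\N$, with the Borel structure of the weak operator topology.

\begin{thm}\label{thm:trees}
There is a Borel assignment $T\mapsto E_T$ from trees to separable unital type $\mathrm I$ {\rm C}$^*$-algebras with the following properties.
\begin{enumerate}[\rm (i)]
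\item Every $E_T$ is the closure of an increasing sequence of AH algebras with {\rm C}$^*$-diagonals. In particular, it is stably finite.
\item If $T$ has an infinite branch, then $E_T$ is AH and has a {\rm C}$^*$-diagonal.
\item If $T$ has no infinite branch, then $E_T$ is neither ASH nor stably isomorphic to a groupoid {\rm C}$^*$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
List the generators \eqref{eq:gens} in an order that is independent of $T$ and begins with $e$. Let $P_n$ be the group generated by the first $n+1$ of them, and let $E_T$ be the algebra given by Lemma \ref{lem:realise}. Part (i) follows from Lemma \ref{lem:model}. Parts (ii) and (iii) follow from Lemma \ref{lem:tree} and Corollary \ref{cor:equiv}.

There are only countably many finite chains $(P_0,\dots,P_n)$ of finitely generated subgroups of $V$. For each admissible chain, fix once and for all the choices made in Lemma \ref{lem:realise}, extending those made for its initial segments, and fix a dense sequence in the resulting $E_n$. Whether $s\in T^\uparrow$ depends on only finitely many coordinates of $T$, so the chain $(P_0,\dots,P_n)$ is a locally constant function of $T$. Interlacing the dense sequences gives a generating sequence for $E_T$, each term of which is a locally constant function of $T$. The assignment is therefore Borel.
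\end{proof}

Taking $T=\{\emptyset\}$ gives a specific stably finite example without a groupoid model. Letting $T$ vary gives our final result.

\begin{cor}\label{cor:borel}
The separable AH algebras and the separable ASH algebras form complete analytic sets. None of the following is a Borel property of separable {\rm C}$^*$-algebras: having a {\rm C}$^*$-diagonal, having a Cartan subalgebra, being a groupoid {\rm C}$^*$-algebra, and being stably isomorphic to one.
\end{cor}

\begin{proof}
Theorem \ref{thm:trees} reduces the set of trees with an infinite branch to each of the six classes. It remains to see that the first two are analytic.

Every separable $n$-subhomogeneous algebra is a quotient of the universal one generated by countably many contractions. Every algebra $pM_n(C(Y))p$ is a quotient of the algebra of the same form given by the tautological projection over
\[
[0,1]^\N\times\{q\in M_n:q=q^*=q^2\}.
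\]
So $A$ is ASH, respectively AH, exactly when there is a sequence of $*$-homomorphisms into $A$, from members of a fixed countable list of separable algebras, whose ranges increase and have dense union. Coding each homomorphism by its values on a countable dense set makes this a Borel condition on $A$ and the codes. Projecting away the codes gives an analytic set.
\end{proof}

We finish by indicating the scope of these results. The hypothesis on arcs cannot be removed from Theorem \ref{thm:groupoid} or Corollary \ref{cor:equiv}, since the Toeplitz algebra is a groupoid C$^*$-algebra and a nonsplit BDF algebra over the circle. Our examples are not simple, and being type $\mathrm I$ they satisfy the UCT, so they have no bearing on the UCT problem. The proof of Lemma \ref{lem:orbit} uses the continuity of $\Phi(k)$ and the discreteness of the fibres $G_x$. We have not determined whether the algebra of Corollary \ref{cor:example} has a model by a non-Hausdorff groupoid, or by a locally compact groupoid that is not \'etale.

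\end{document}
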